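\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the BPB property for numerical radius in $L_1(\mu)$]{A short proof of the Bishop-Phelps-Bollob\'as property for numerical radius in $L_1(\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee and Mart\'in proved that every real or complex space $L_1(\mu)$ has the Bishop-Phelps-Bollob\'as property for numerical radius. We give a short, self-contained proof in which the approximating operator is written down in one step. It yields the function $\eta(\eps)=\eps^3/16$, which is optimal up to the constant. We also give a direct proof of their theorem that infinite-dimensional separable Banach spaces can be renormed to fail the property, and we remove the separability assumption.
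\end{abstract}


\maketitle

\section{Introduction}

Throughout, $X$ is a Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$, with unit sphere $S_X$, dual $X^*$ and algebra of bounded operators $\mathcal{L}(X)$. We put
\[
\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}: x^*(x)=1\},
\]
and the \emph{numerical radius} of $T\in\mathcal{L}(X)$ is $v(T)=\sup\{|x^*Tx|:(x,x^*)\in\Pi(X)\}$. The operators for which this supremum is attained are dense in $\mathcal{L}(X)$ when $X=L_1(\mu)$, by a result of C.~Cardassi \cite{Card}, and when $X$ has the Radon-Nikod\'ym property, by a result of M.~Acosta and R.~Pay\'a \cite{AP}. Following the work \cite{AAGM} on the operator norm, A.~Guirao and O.~Kozhushkina proposed a quantitative form of this density.

\begin{definition}[\cite{GK}]\label{def}
The space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for numerical radius} (\emph{BPBp-nu}) if to each $\eps\in(0,1)$ there corresponds $\eta(\eps)>0$ with the following property. If $v(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*Tx|>1-\eta(\eps)$, then some $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi(X)$ satisfy
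\[
|y^*Sy|=v(S)=1\qquad\text{and}\qquad \max\{\|S-T\|,\|y-x\|,\|y^*-x^*\|\}<\eps.
\]
Asking only for $|y^*Sy|=v(S)$ in the first condition gives the \emph{weak-BPBp-nu} of \cite{KLM}.
\end{definition}

The BPBp-nu was established for $\ell_1$ and $c_0$ in \cite{GK}, and for the real space $L_1(\mathbb{R})$ by J.~Falc\'o \cite{Falco}. S.~K.~Kim, H.~J.~Lee and M.~Mart\'in \cite[Theorem~4.1]{KLM} obtained it for every real or complex $L_1(\mu)$. They pass to a regular measure on a compact space by Kakutani's theorem, represent operators by measures on the square of that space following A.~Iwanik \cite{Iwanik}, and then apply three successive approximation lemmas, one of which comes from \cite{CKLM}. The resulting $\eta(\eps)$ has order $\eps^{216}$. Later, M.~Acosta, M.~Fakhar and M.~Soleimani-Mourchehkhorti \cite{AFS} treated classes of Riesz representable operators, for finite measures, by a discretization argument with $\eta(\eps)=\eps^8/2^{33}$. The general theorem is used in the recent paper \cite{KLMR}, which also contains an account of the present state of the subject.

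In section~\ref{sec:L1} we prove the general theorem with $\eta(\eps)=\eps^3/16$, and we show that the exponent cannot be lowered. We keep the outline of \cite{KLM,AFS}: remove a small part of the support of the point, raise the modulus of the functional to $1$ where it is close to $1$, and change the operator only on what remains of the support. The simplification comes from making the \emph{functional} nonnegative everywhere at the outset. No phases are then left to follow, and the new operator can be obtained by truncating any positive contraction which dominates $T$ and restoring the lost mass with a rank-one term. One such contraction is the linear modulus of R.~Chacon and U.~Krengel \cite{CK}, whose construction takes a few lines and is included. It plays the role of the total variation of the representing measure in \cite{KLM}. The point, the functional and the operator are each changed once, and neither Kakutani's theorem nor a representation of operators is needed.

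The other principal result of \cite{KLM} is that infinite-dimensional separable spaces can be renormed to fail the weak-BPBp-nu. Section~\ref{sec:counter}, which is independent of section~\ref{sec:L1}, gives a short proof that also covers nonseparable spaces.

We finish by fixing notation. For a measure space $(\Omega,\Sigma,\mu)$, we write $\inner{h,g}=\int hg$ for $h\in L_1(\mu)$ and $g\in L_\infty(\mu)$. Relations between functions hold almost everywhere. For $A\in\Sigma$, the subspace of $L_1(\mu)$ formed by the functions vanishing off $A$ is $L_1(A)$. A \emph{density} is a nonnegative function with integral $1$. Every norm-one simple function in $L_1(A)$ is an absolutely convex combination of densities in $L_1(A)$, so each $D\in\mathcal{L}(L_1(\mu))$ satisfies
\begin{equation}\label{eq:densities}
\bigl\|D|_{L_1(A)}\bigr\|=\sup\{\|Dh\| : h\in L_1(A)\text{ is a density}\}.
\end{equation}

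\section{$L_1$ spaces}\label{sec:L1}

This section contains the proof of the following form of \cite[Theorem~4.1]{KLM}. Real and complex scalars are treated together.

\begin{theorem}\label{thm:L1}
Let $\mu$ be any measure and let $0<\eps<1$. Suppose that $T\in\mathcal{L}(L_1(\mu))$ and $(f,g)\in\Pi(L_1(\mu))$ satisfy
\[
v(T)=1\qquad\text{and}\qquad |\inner{Tf,g}|>1-\frac{\eps^3}{16}.
\]
Then there are $S\in\mathcal{L}(L_1(\mu))$ and $(f_1,g_1)\in\Pi(L_1(\mu))$ with
\[
|\inner{Sf_1,g_1}|=v(S)=1,\quad \|f-f_1\|<\eps,\quad \|g-g_1\|<\eps,\quad \|S-T\|<\eps.
\]
\end{theorem}

The statement is invariant under surjective linear isometries, so we may assume that $L_1(\mu)^*=L_\infty(\mu)$. To recall this standard reduction, take a maximal family $(\Omega_i)$ of sets of finite positive measure with pairwise null intersections. An integrable function is nonzero on at most countably many $\Omega_i$ and, by maximality, vanishes off their union. Thus $L_1(\mu)$ is the $\ell_1$-sum of the spaces $L_1(\Omega_i)$, its dual is the $\ell_\infty$-sum of the spaces $L_\infty(\Omega_i)$, and we replace $\Omega$ by the disjoint union of the $\Omega_i$.

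We need two classical facts, due respectively to J.~Duncan, C.~McGregor, J.~Pryce and A.~White \cite{DMPW} and to Chacon and Krengel \cite{CK}. We prove both.

\begin{lemma}\label{lem:classical}
Let $T\in\mathcal{L}(L_1(\mu))$.
\begin{enumerate}
\item[(a)] $v(T)=\|T\|$.
\item[(b)] If $\|T\|\leq1$, there is $P\in\mathcal{L}(L_1(\mu))$ with $\|P\|\leq1$ and $|Th|\leq Ph$ for all $h\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be a density and let $u=\sum_j c_j\chi_{E_j}$, where $(E_j)$ is a finite measurable partition of $\Omega$ and $|c_j|=1$. If $h_j=h\chi_{E_j}\neq0$, then $(h_j/\|h_j\|,\overline{c_j}u)\in\Pi(L_1(\mu))$. Hence $|\inner{Th,u}|\leq\sum_j v(T)\|h_j\|=v(T)$. The supremum over $u$ gives $\|Th\|\leq v(T)$, and \eqref{eq:densities} applies.

(b) For a set $E$ of finite measure and a finite measurable partition $\pi$ of $\Omega$, put $m_\pi(E)=\sum_{F\in\pi}|T\chi_{E\cap F}|$. These functions increase as $\pi$ is refined, and their integrals are at most $\mu(E)$. Since the norm is additive on nonnegative functions, they form a Cauchy net in $L_1(\mu)$. Its limit $m(E)$ satisfies $|T\chi_E|\leq m(E)$ and $\|m(E)\|\leq\mu(E)$. For disjoint $E$ and $E'$, we have $m_\pi(E\cup E')=m_\pi(E)+m_\pi(E')$ as soon as $\pi$ refines $\{E,E^c\}$, so $m$ is additive. Therefore $P\chi_E=m(E)$ extends by linearity and continuity to a contraction on $L_1(\mu)$. The inequality $|Th|\leq Ph$ passes from characteristic functions to their nonnegative combinations, and then to limits.
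\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
By Lemma~\ref{lem:classical}(a), $\|T\|=1$. Write $g=\theta|g|$ with $|\theta|=1$, and let $U$ be the isometry $h\mapsto\theta h$. Replacing $(T,f,g)$ by $(\lambda UTU^{-1},Uf,|g|)$ for a suitable scalar $\lambda$ of modulus one, we may assume that
\[
0\leq g\leq1\qquad\text{and}\qquad \inner{Tf,g}>1-\eps^3/16.
\]
As $\int fg=1=\int|f|$, we have $fg=|f|$. So $f$ is a density and $g=1$ on $\{f>0\}$. Put
\[
\delta=\frac{\eps^2}{8},\qquad t=\frac{2\eps}{3},\qquad A=\{f>0\}\cap\{\re T^*g>1-\delta\},\qquad B=\{g>1-t\},
\]
and note that $A\subset B$.

\emph{The point and the functional.} Since $\re T^*g\leq 1$,
\[
\delta\int_{A^c}f\leq\int f\,(1-\re T^*g)=1-\inner{Tf,g}<\frac{\delta\eps}{2}.
\]
Thus $\int_{A^c}f<\eps/2$, and we may define
\[
f_1=\frac{f\chi_A}{\int_Af},\qquad g_1=\chi_B+g\chi_{B^c}.
\]
Then $\|f-f_1\|=2\int_{A^c}f<\eps$ and $\|g-g_1\|\leq t<\eps$. Moreover, $(f_1,g_1)\in\Pi(L_1(\mu))$ because $A\subset B$.

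\emph{The operator.} Take $P$ from Lemma~\ref{lem:classical}(b). Let $S$ agree with $T$ on $L_1(A^c)$, and set
\[
Sh=\chi_B\,Ph+\Bigl(\int h-\int_BPh\Bigr)f_1\qquad\bigl(h\in L_1(A)\bigr).
\]
As $P$ is a positive contraction, $S$ maps densities in $L_1(A)$ to densities in $L_1(B)$. This gives $\inner{Sf_1,g_1}=1$. By \eqref{eq:densities} and the decomposition $L_1(\mu)=L_1(A)\oplus_1L_1(A^c)$, it also gives $\|S\|\leq1$. Hence $v(S)=1$.

\emph{The distance from $S$ to $T$.} Fix a density $h\in L_1(A)$ and write $p=Ph$, $q=Th$. Then $|q|\leq p$ and, by the definition of $A$,
\begin{equation}\label{eq:chain}
1-\delta\leq\re\int gq\leq\int gp\leq\int p\leq1.
\end{equation}
We pass from $Sh$ to $q$ through $p$ and $gq$. First, $g\leq1-t+t\chi_B$, so \eqref{eq:chain} gives $1-\delta\leq1-t+t\int_Bp$, that is, $1-\int_Bp\leq\delta/t$. Therefore
\[
\|Sh-p\|\leq\int_{B^c}p+\Bigl(1-\int_Bp\Bigr)\leq2\Bigl(1-\int_Bp\Bigr)\leq\frac{2\delta}{t}=\frac{3\eps}{8}.
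\]
Next, $|gq|\leq p$ implies $|p-gq|^2\leq2p\,(p-\re gq)$. By the Cauchy-Schwarz inequality and \eqref{eq:chain},
\[
\|p-gq\|\leq\Bigl(2\int p\Bigr)^{1/2}\Bigl(\int(p-\re gq)\Bigr)^{1/2}\leq\sqrt{2\delta}=\frac{\eps}{2}.
\]
Finally, $\|gq-q\|\leq\int(1-g)p\leq\delta$, again by \eqref{eq:chain}. Since $S-T$ vanishes on $L_1(A^c)$, these three estimates and \eqref{eq:densities} yield
\[
\|S-T\|\leq\frac{3\eps}{8}+\frac{\eps}{2}+\frac{\eps^2}{8}<\eps.\qedhere
\]
\end{proof}

The exponent $3$ is already necessary for a measure with three atoms.

\begin{example}
{\slshape In the three-dimensional space $\ell_1^{(3)}$, every function $\eta$ as in Definition~\ref{def} satisfies $\eta(\eps)\leq\eps^3$.} To see this, let
\[
f=(1-\eps,\eps,0),\qquad g=(1,1,1-\eps),\qquad T(a,b,c)=(a,(1-\eps)b,\eps b).
\]
Then $(f,g)\in\Pi(\ell_1^{(3)})$, $v(T)=1$ and $\inner{Tf,g}=1-\eps^3$. Suppose that $S$, $f_1$ and $g_1$ satisfy the conclusion of Theorem~\ref{thm:L1}. The second coordinate of $f_1$ is nonzero, so $|\inner{Sf_1,g_1}|=1=\|S\|$ forces $|\inner{Se_2,g_1}|=1$. The third coordinate of $g_1$ has modulus less than $1$, so the third coordinate of $Se_2$ is zero. But then $\|Se_2-Te_2\|\geq\eps$, a contradiction.
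\end{example}

\section{Spaces failing the Bishop-Phelps-Bollob\'as property for numerical radius}\label{sec:counter}

For separable spaces, the next result is \cite[Theorem~5.3]{KLM}.

\begin{theorem}\label{thm:renorming}
On every infinite-dimensional Banach space there is an equivalent norm for which the weak-BPBp-nu, and hence the BPBp-nu, fails.
\end{theorem}

Applied to $\ell_2$, the theorem gives a space without the BPBp-nu on which, by \cite{AP}, the numerical radius attaining operators are dense. Since finite-dimensional spaces have the BPBp-nu \cite[Proposition~2.2]{KLM}, it also shows that they are the only spaces having the property in every equivalent norm.

As in \cite{KLM}, we use a space of the form $\ell_1^{(2)}\oplus_1Y$ and exploit equality in the triangle inequality, an obstruction which goes back to \cite{AAGM}. The weighted seminorm and the vectors $z_n$ below are adapted from the argument of V.~Kadets in \cite[Lemma~5.4]{KLM}. Testing the property on explicit operators makes it unnecessary to transfer it to the operator norm, as is done in \cite[Theorem~5.1]{KLM} and \cite[Section~2]{KLMR}, or to control the numerical index. We also do not need $Y$ to be strictly convex, which is where separability was used.

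\begin{proof}[Proof of Theorem~\ref{thm:renorming}]
Up to isomorphism, the space is $X=\K^3\times Z$, where $Z$ is infinite-dimensional. Choose inductively $(z_n,z_n^*)\in\Pi(Z)$ with $z_k^*(z_n)=0$ for $k<n$, and give $X$ the equivalent norm
\begin{equation}\label{eq:norm}
\|(a,b,s,z)\|=|a|+|b|+\max\{|s|,\|z\|_Z\}+\sum_{k=1}^\infty2^{-k}|z_k^*(z)|.
\end{equation}
The vectors $e_1=(1,0,0,0)$ and $e_2=(0,1,0,0)$ satisfy
\begin{equation}\label{eq:column}
\|Se_j\|\leq v(S)\qquad\bigl(S\in\mathcal{L}(X),\ j=1,2\bigr).
\end{equation}
Indeed, write $X=\K e_j\oplus_1W$ and $Se_j=\alpha e_j+w$, and pick $w^*\in S_{W^*}$ with $|\alpha+w^*(w)|=|\alpha|+\|w\|$. The pair $(e_j,(1,w^*))$ belongs to $\Pi(X)$ and gives \eqref{eq:column}.

The vectors $(0,0,1,\pm z_n)$ have the same norm $c_n$, and $1\leq c_n\leq1+2^{1-n}\leq2$. Define
\[
T_n(a,b,s,z)=c_n^{-1}\bigl(0,0,a+b,(a-b)z_n\bigr).
\]
Both $T_ne_1$ and $T_ne_2$ have norm one, so $v(T_n)=\|T_n\|=1$ by \eqref{eq:column}. For $x=(e_1+e_2)/2$ and $x^*(a,b,s,z)=a+b+s$, we have $(x,x^*)\in\Pi(X)$ and $x^*T_nx=1/c_n\to1$. If $X$ had the weak-BPBp-nu, then for some $n$ there would be $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi(X)$ with
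\[
|y^*Sy|=v(S),\qquad\|S-T_n\|<1/8,\qquad\|y-x\|<1/8.
\]

Write $y=y_1+y_2+y_3$, where $y_1\in\K e_1$, $y_2\in\K e_2$ and the first two coordinates of $y_3$ vanish. From $y^*(y)=1=\sum_j\|y_j\|$ we get $y^*(y_3)=\|y_3\|$, so $|y^*Sy_3|\leq v(S)\|y_3\|$. Together with \eqref{eq:column}, this gives
\[
\|Sy_1+Sy_2\|\geq|y^*Sy|-|y^*Sy_3|\geq v(S)\bigl(\|y_1\|+\|y_2\|\bigr)\geq\|Sy_1\|+\|Sy_2\|.
\]
Consequently, $Sy_1$ and $Sy_2$ give equality in the triangle inequality for each seminorm in the sum \eqref{eq:norm}. In particular, the functional $\varphi(a,b,s,z)=z_n^*(z)$ satisfies
\begin{equation}\label{eq:equality}
|\varphi(Sy_1)+\varphi(Sy_2)|=|\varphi(Sy_1)|+|\varphi(Sy_2)|.
\end{equation}
On the other hand, $\|\varphi\|\leq1$, $\varphi(T_ne_1/2)=-\varphi(T_ne_2/2)=1/(2c_n)\geq1/4$, and
\[
\|Sy_j-T_ne_j/2\|\leq\|S-T_n\|+\|y_j-e_j/2\|<1/4\qquad(j=1,2).
\]
Hence $\re\varphi(Sy_1)>0>\re\varphi(Sy_2)$, which contradicts \eqref{eq:equality}.
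\end{proof}

\end{document}
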